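\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Identities of a simple right-symmetric algebra]
{Identities of the two-dimensional simple right-symmetric algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17D25, 17A30. Secondary 17A50}
\keywords{right-symmetric algebras, polynomial identities, multiplication algebra, codimensions}

\begin{abstract}
We give a short proof of the theorem of Ismailov and Umirbaev that, in characteristic zero, three identities of degree three imply all identities of the two-dimensional simple right-symmetric algebra $B$. Two computations with products of three operators show that a multilinear element of degree $n+1\ge3$ is determined by two multilinear elements of degree $n$ and two scalars. The theorem and the codimension formula $c_n=2^n-2$ follow by induction. We then recover the known linear bases and $S_n$-module decompositions of the multilinear components, and the right nilpotence of the commutator subspace in proper subvarieties of $\operatorname{var}(B)$.
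\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\mathbb F$ of characteristic zero and a set of variables $X=\{x_1,x_2,\ldots\}$. For an $\mathbb F$-algebra $A$, let $\operatorname{Id}(A)$ be the $T$-ideal of nonassociative polynomials in $X$ that vanish on $A$. By a \emph{basis of identities} of $A$ we mean a system of generators of this $T$-ideal. For a variety $\mathcal V$, we write $P_n(\mathcal V)$ for the space of elements of its free algebra that are multilinear in $x_1,\ldots,x_n$, and $c_n(\mathcal V)$ for the dimension of this space.

Explicit bases of identities are hard to find even in small dimensions. For the algebra of $2\times2$ matrices, a finite basis is due to Razmyslov \cite{Razmyslov} and a minimal one to Drensky \cite{Drensky1981}. In dimension two, Giambruno, Mishchenko, and Zaicev \cite{GMZ} showed that the codimensions either do not exceed $n+1$ or grow like $2^n$. Bases of identities were found by Drensky \cite{DrenskyBicom} for two-dimensional bicommutative algebras, and by Ferreira dos Santos, Kuz'min, and Lopatin \cite{SKL} for two-dimensional complex Novikov algebras.

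Put $[a,b]=ab-ba$. \emph{Right-symmetric} algebras are defined by the identity
\begin{equation}\label{rsym}
 (ab)c-(ac)b=a[b,c],
\end{equation}
which implies the Jacobi identity for the commutator. A finite-dimensional right-symmetric algebra need not have a finite basis of identities \cite{IU1}. We consider the algebra $B$ with basis $e_1,e_2$ and products
$$
 e_1e_1=2e_1,\qquad e_1e_2=0,\qquad e_2e_1=e_2,\qquad e_2e_2=e_1.
$$
By Burde's classification \cite{Burde}, every simple complex right-symmetric algebra of dimension two is isomorphic to it.

Let $\mathcal V$ be the variety defined by \eqref{rsym} and
\begin{gather}
 a[b,c]+b[c,a]+c[a,b]=0,\label{id1}\\
 3a[a,b]-2[a,b]a-b(aa)+a(ab)=0.\label{id2}
\end{gather}
Ismailov and Umirbaev \cite{IU} recently proved that $\mathcal V=\operatorname{var}(B)$. They also found a linear basis of $P_n(\mathcal V)$, decomposed this space into Specht modules, and showed that long right-normed products of commutators vanish in each proper subvariety. Their proof, the only one we know of, spans the free algebra by two families of ordered words. This takes several identities of degree four, a filtration, a chain of reordering lemmas, and a linear recurrence. A double induction then shows that the multilinear words are independent on $B$.

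In this paper we prove that $\mathcal V=\operatorname{var}(B)$ without ordering any words. We regard $f\in P_{n+1}(\mathcal V)$ as an operator applied to $x=x_{n+1}$, and we allow multiplications by arbitrary elements rather than by generators only. It turns out that every product of three multiplications can be shortened, and that products of two contribute only two further elements in each multilinear component. Explicitly, for $n\ge2$,
$$
 f=xp+qx+\lambda\,(x\circ w)\circ x_1+\mu\,[[x,w],x_1],
$$
where $p,q\in P_n(\mathcal V)$, $\lambda,\mu\in\mathbb F$, $w=x_2(x_3(\cdots x_n))$, and $a\circ b=2ab-ba$. If $f$ vanishes on $B$, then three substitutions give $\lambda=\mu=0$, and it follows that $p$ and $q$ vanish on $B$. Induction on $n$ finishes the proof and gives $c_{n+1}=2c_n+2$. The other theorems of \cite{IU} are deduced afterwards.

No result of \cite{IU} is assumed, but several ingredients come from that paper. The identities of our Lemma~\ref{cubic} occur there in equivalent forms, including the key observation that the operators $x\mapsto ax-2xa$ commute. Our derivation of the metabelian identity is a variant of theirs \cite[Lemmas 2.2 and 2.4]{IU}. The evaluations in Corollary~\ref{words} are those of \cite[Lemma 3.4]{IU}, and the substitution in Section~5 is a multilinear version of the one in \cite[Propositions 5.1 and 5.2]{IU}. Replacing a product by a combination of $ab$ and $ba$ is a classical device \cite{Albert,Dzh}, and so is reducing an overlap of two relations in two ways \cite{Bergman}.

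Section 2 contains the operator computations. The basis of identities, the codimensions, and the linear bases are obtained in Section 3. Section 4 treats the action of $S_n$, and Section 5 treats proper subvarieties.

\section{Polynomial and operator identities}

Consider the polynomial
$$
 g(c,a,b)=[ca,b]+[a,cb]-2[[a,b],c],
$$
which is skew-symmetric in $a,b$. In a right-symmetric algebra $(aa)b-(ab)a=a[a,b]$, so $g(a,a,b)$ equals the left-hand side of \eqref{id2}.

\begin{prp}\label{BinV}
The algebra $B$ belongs to $\mathcal V$.
\end{prp}

\begin{proof}
It is enough to test \eqref{rsym} with $b=e_1$, $c=e_2$. Both sides are $0$ for $a=e_1$ and $-e_1$ for $a=e_2$. Identity \eqref{id1} alternates in three variables and therefore holds in dimension two. Finally, $g(e_1,e_1,e_2)=-2e_2+2e_2=0$, and all three terms of $g(e_2,e_1,e_2)$ are zero. This gives \eqref{id2}.
\end{proof}

From now on, $F$ is the free algebra of $\mathcal V$ on $X$, $P_n=P_n(\mathcal V)$, and
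$$
 a\circ b=2ab-ba=ab+[a,b].
$$
Thus $a\circ b-b\circ a=3[a,b]$. By Proposition~\ref{BinV}, elements of $F$ can be evaluated on $B$.

\begin{lemma}\label{cubic}
The following identities hold in $F$:
\begin{align}
 [a\circ c,b]+[a,b\circ c]&=4[[a,b],c],\label{traceN}\\
 [c\circ a,b]+[a,c\circ b]&=[[a,b],c],\label{traceM}\\
 (c\circ a)\circ b&=(c\circ b)\circ a.\label{rcom}
\end{align}
\end{lemma}

\begin{proof}
Since $g(a,a,b)=0$, the polynomial $g$ alternates in all three variables. So $3g$ is the cyclic sum of $g$, which is $-\sum_{\mathrm{cyc}}[[a,b],c]=0$. Hence
\begin{equation}\label{traceL}
 [ca,b]+[a,cb]=2[[a,b],c].
\end{equation}
We have $a\circ c=ca+2[a,c]$ and $c\circ a=ca-[a,c]$. Adding to \eqref{traceL} the Jacobi identity $[[a,c],b]+[a,[b,c]]=[[a,b],c]$, multiplied by $2$ or by $-1$, gives \eqref{traceN} and \eqref{traceM}.

Next, expand
$$
 (c\circ a)\circ b=(ca)b+[c,a]b+[ca,b]+[[c,a],b]
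$$
and subtract the same expression with $a,b$ interchanged. Let $s=[a,b]$. The first term contributes $cs$ by \eqref{rsym}. The second contributes $-sc$, since $\sum_{\mathrm{cyc}}[a,b]c=0$ by \eqref{id1} and the Jacobi identity. The third contributes $2[s,c]$ by \eqref{traceL}, and the fourth contributes $[c,s]$. The total is zero.
\end{proof}

For $a\in F$, define operators on $F$ by
$$
 N_ax=x\circ a,\qquad M_ax=a\circ x,\qquad D_ax=[x,a],
$$
so that $N_a-M_a=3D_a$. Operators are composed from right to left. Let $\mathcal U$ be the span of all nonempty products of the $N_a$ and $M_a$. It contains the usual left and right multiplications $L_a=(N_a+2M_a)/3$ and $R_a=(2N_a+M_a)/3$. Lemma~\ref{cubic} says that
\begin{align}
 N_aN_b&=N_bN_a, & N_aM_b&=M_{b\circ a},\label{N}\\
 D_aN_b&=4D_bD_a-D_{a\circ b}, & D_aM_b&=D_bD_a-D_{b\circ a}.\label{D}
\end{align}
We use three subspaces of $\mathcal U$, where $a,b$ range over $F$:
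$$
 \mathcal D=\{D_a\},\qquad
 \mathcal E=\mathcal D+\operatorname{span}\{D_aD_b\},\qquad
 \mathcal H=\mathcal E+\{N_a\}.
$$
Note that $M_a=N_a-3D_a\in\mathcal H$.

Call a bilinear map $\beta$ from $F\times F$ to a vector space \emph{balanced} if $\beta(a,b)$ is symmetric in $a,b$ and $\beta(a\circ b,c)$ is symmetric in $a,b,c$.

\begin{lemma}\label{DDD}
The map $\beta(a,b)=D_aD_b+\mathcal D\in\mathcal U/\mathcal D$ is balanced, and $\mathcal E$ is a right ideal of $\mathcal U$.
\end{lemma}

\begin{proof}
The Jacobi identity gives $D_aD_b-D_bD_a=D_{[b,a]}$, so $\beta$ is symmetric. By \eqref{D},
$$
 D_aN_bN_c=16D_bD_cD_a-4(D_bD_{a\circ c}+D_cD_{a\circ b})+D_{(a\circ b)\circ c}.
$$
By \eqref{N} and \eqref{rcom}, it follows that $D_bD_cD_a$ is symmetric in $b,c$. This is the metabelian identity $D_{[b,c]}D_a=0$. In particular, $\beta$ vanishes when either argument is a commutator. Therefore $\beta(a\circ b,c)=\beta(b\circ a,c)$, and the class $\gamma$ of $D_aD_bD_c$ modulo $\mathcal D$ is symmetric in $a,b,c$.

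Now expand both sides of $(D_aN_b)M_c=D_aM_{c\circ b}$ by \eqref{D}. Modulo $\mathcal D$, we get
\begin{equation}\label{overlapD}
 4\gamma-4\beta(c\circ a,b)-\beta(a\circ b,c)=\beta(b\circ c,a).
\end{equation}
Thus $3\beta(c\circ a,b)=4\gamma-\sum_{\mathrm{cyc}}\beta(a\circ b,c)$. The right-hand side is symmetric in $a,b,c$, so $\beta$ is balanced.

Equation \eqref{overlapD} also shows that $D_aD_bD_c\in\mathcal E$. Together with \eqref{D}, this gives $\mathcal EN_c\subseteq\mathcal E$ and $\mathcal EM_c\subseteq\mathcal E$.
\end{proof}

\begin{lemma}\label{NNN}
The map $\alpha(a,b)=N_aN_b+\mathcal H\in\mathcal U/\mathcal H$ is balanced, and $\mathcal U=\mathcal H+\operatorname{span}\{N_aN_b\}$.
\end{lemma}

\begin{proof}
By \eqref{N} and Lemma~\ref{DDD}, the map $\alpha$ is symmetric and $\mathcal HM_a\subseteq\mathcal H$. Multiplied by $9$, the second relation in \eqref{D} reads
$$
 3(N_a-M_a)M_b=(N_b-M_b)(N_a-M_a)-3N_{b\circ a}+3M_{b\circ a}.
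$$
Using \eqref{N}, rewrite it as
$$
 N_bN_a=3N_{b\circ a}+M_bN_a+\bigl(M_{a\circ b}-M_bM_a-3M_aM_b\bigr),
$$
and multiply on the left by $N_c\in\mathcal H$. The terms in parentheses give elements of $\mathcal H$. Also $N_cM_bN_a=M_{b\circ c}N_a$ differs from $N_{b\circ c}N_a$ by $3D_{b\circ c}N_a\in\mathcal E$. Hence
$$
 N_cN_bN_a+\mathcal H=3\alpha(b\circ a,c)+\alpha(b\circ c,a).
$$
The left-hand side is symmetric in $a,b,c$. Interchanging $a$ and $c$ gives $\alpha(b\circ a,c)=\alpha(b\circ c,a)$, and so
\begin{equation}\label{overlapN}
 N_cN_bN_a+\mathcal H=4\alpha(b\circ a,c).
\end{equation}
Therefore $\alpha$ is balanced.

The space $\mathcal H+\operatorname{span}\{N_aN_b\}$ contains all $N_c$ and $M_c$. By Lemma~\ref{DDD}, \eqref{overlapN}, and \eqref{N}, it is stable under right multiplication by these operators. So it equals $\mathcal U$.
\end{proof}

\section{A basis of identities and the multilinear components}

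In this section we write $x=x_{n+1}$ and $w=x_2(x_3(\cdots x_n))$, with $w=x_2$ for $n=2$. Consider the elements
\begin{equation}\label{form}
 f=xp+qx+\lambda N_{x_1}N_wx+\mu D_{x_1}D_wx,
 \qquad p,q\in P_n,\quad\lambda,\mu\in\mathbb F.
\end{equation}
For $n=1$ the last two terms are omitted, and we set $\lambda=\mu=0$.

\begin{theorem}\label{main}
Identities \eqref{rsym}, \eqref{id1}, and \eqref{id2} form a basis of identities of $B$; that is, $\mathcal V=\operatorname{var}(B)$. Moreover, for $n\ge1$, each element of $P_{n+1}$ has exactly one expression of the form \eqref{form}.
\end{theorem}

\begin{proof}
In characteristic zero, $T$-ideals are generated by their multilinear elements. By Proposition~\ref{BinV}, the first assertion thus means that no nonzero element of any $P_n$ vanishes on $B$. This is clear for $n=1$. Suppose that it holds for $n$, and let $f\in P_{n+1}$ vanish on $B$. By Lemma~\ref{spanning} below, $f$ has the form \eqref{form}. By Lemma~\ref{separation}, $\lambda=\mu=0$ and $p,q$ vanish on $B$. So $p=q=0$, and $f=0$. The same argument applied to $f=0$ proves uniqueness.
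\end{proof}

\begin{lemma}\label{spanning}
Every $f\in P_{n+1}$ has the form \eqref{form}.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. First let $\beta$ be any balanced map, and let $a,b$ be monomials with $ab$ multilinear in $x_1,\ldots,x_n$. We claim that
\begin{equation}\label{onevalue}
 \beta(a,b)=\beta(x_1,w).
\end{equation}
The space $J=\{r\in F:\beta(r,F)=0\}$ contains $r\circ s-s\circ r=3[r,s]$ for all $r,s\in F$. Hence $\beta(rs,t)=\beta(r\circ s,t)$ is symmetric in $r,s,t$, which shows that $J$ is an ideal. The algebra $F/J$ is commutative, and so it is associative by \eqref{rsym}. Since $\beta$ is symmetric, we may suppose that $x_1$ occurs in $a$. If $a=x_1$, then $b\equiv w\pmod J$. Otherwise $a\equiv x_1a'$ and $a'b\equiv w\pmod J$ for a monomial $a'$, and $\beta(x_1a',b)=\beta(x_1,a'b)$. This proves \eqref{onevalue}.

Each monomial of $f$ is obtained from $x$ by left and right multiplications, so $f\in\mathcal Ux$. By Lemma~\ref{NNN}, $f$ is a linear combination of elements
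$$
 N_ax,\qquad D_ax,\qquad D_aD_bx,\qquad N_aN_bx
$$
with monomials $a,b$. These elements are multihomogeneous, so here and below we may discard those that are not multilinear in $x_1,\ldots,x_{n+1}$. By Lemma~\ref{NNN} and \eqref{onevalue}, each $N_aN_bx$ equals $N_{x_1}N_wx$ plus terms of the first three kinds. By Lemma~\ref{DDD} and \eqref{onevalue}, each $D_aD_bx$ equals $D_{x_1}D_wx$ plus terms of the second kind. Terms of the first two kinds lie in $xP_n+P_nx$.
\end{proof}

A multilinear identity survives extension of scalars, so we may evaluate it over $\mathbb F(\mathrm i)$, where $\mathrm i^2=-1$. Over this field, $B$ has the idempotents
$$
 e=\tfrac12e_1,\qquad u=e_1+\mathrm ie_2,\qquad v=e_1-\mathrm ie_2,
$$
and $uv=2u+v$, $vu=u+2v$. Consequently,
$$
 v\circ u=3v,\qquad [v,u]=v-u,\qquad e_2\circ e=e_2,\qquad [e_2,e]=\tfrac12e_2.
$$
If every variable of $p\in F$ is replaced by the same idempotent, the result is that idempotent multiplied by the sum $\varepsilon(p)$ of the coefficients of $p$.

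\begin{lemma}\label{separation}
If the element \eqref{form} vanishes on $B$, then $\lambda=\mu=0$, and both $p$ and $q$ vanish on $B$.
\end{lemma}

\begin{proof}
Put $\pi=\varepsilon(p)$ and $\rho=\varepsilon(q)$. Set $x_1=\cdots=x_n=u$ with $x=u$ and with $x=v$, and then set $x_1=\cdots=x_n=e$ with $x=e_2$. We obtain
\begin{gather*}
 (\pi+\rho+\lambda)u=0,\\
 (\pi+2\rho-\mu)u+(2\pi+\rho+9\lambda+\mu)v=0,\\
 \bigl(\tfrac12\pi+\lambda+\tfrac14\mu\bigr)e_2=0.
\end{gather*}
Adding the two coefficients in the second line gives $\pi+\rho+3\lambda=0$. By the first line, $\lambda=0$ and $\rho=-\pi$. Now the second line gives $\mu=-\pi$ and the third gives $\mu=-2\pi$. So $\mu=0$.

Substitute arbitrary elements of $B$ for $x_1,\ldots,x_n$, and let $p_1e_1+p_2e_2$ and $q_1e_1+q_2e_2$ be the values of $p$ and $q$. Taking $x=e_1$ and $x=e_2$ in $xp+qx$, we get
$$
 2(p_1+q_1)e_1+q_2e_2=0,\qquad (p_2+q_2)e_1+p_1e_2=0.
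$$
Hence all four coordinates are zero.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{remark}
We have divided only by powers of $2$ and $3$. So the same proof shows that in characteristic greater than $3$ all \emph{multilinear} identities of $B$ follow from \eqref{rsym}--\eqref{id2}.
\end{remark}

\begin{corollary}\label{dimension}
We have $c_n(\mathcal V)=2^n-2$ for $n\ge2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $c_2=2$ and $c_{n+1}=2c_n+2$ for $n\ge2$.
\end{proof}

Theorem~\ref{main} gives a recursive basis of $P_n$. Since the dimension is known, we can also recover the basis of \cite[Theorem 3.1]{IU} without a spanning argument. Split $\{2,\ldots,n\}$ into a singleton $\{j\}$ and two possibly empty sets $I=\{i_1<\cdots<i_t\}$ and $K=\{k_1<\cdots<k_s\}$. Call $(j,I)$ \emph{admissible} if there are no $i\in I$, $k\in K$ with $i>j>k$. With left-normed commutators, put
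\begin{align*}
 y_{j,I}&=L_{x_{i_t}}\cdots L_{x_{i_1}}[x_j,x_1,x_{k_1},\ldots,x_{k_s}],\\
 Q_r&=L_{x_n}\cdots L_{x_{r+1}}\bigl((\cdots(x_rx_{r-1})\cdots)x_1\bigr),\qquad 2\le r\le n.
\end{align*}

The following notation will be used in the rest of the paper. Let $E_k=e_1$ for even $k$ and $E_k=e_2$ for odd $k$, so that $e_2E_k=E_{k+1}$. Given $f\in P_n$ and $S\subseteq\{1,\ldots,n\}$, set $x_i=e_2$ for $i\in S$ and $x_i=e_1$ otherwise. The algebra $B$ is $\mathbb Z_2$-graded with $e_1$ even and $e_2$ odd, so the value of $f$ is $\widehat f(S)E_{|S|}$ for a scalar $\widehat f(S)$. By Theorem~\ref{main}, the map $f\mapsto\widehat f$ is injective.

\begin{corollary}\label{words}
For $n\ge2$, the elements $y_{j,I}$ with $(j,I)$ admissible, together with $Q_2,\ldots,Q_n$, form a basis of $P_n$.
\end{corollary}

\begin{proof}
For an admissible pair, either $j$ exceeds all elements of $I$, or $j<\max I$ and $j$ is the least index outside $I\cup\{1\}$. Put $S(j,I)=I\cup\{j\}$ in the first case and $S(j,I)=I\cup\{1\}$ in the second. The first case gives each nonempty set not containing $1$ exactly once. The second gives each set that contains $1$ and is not of the form $\{1,\ldots,k\}$ exactly once. So there are $2^n-n-1$ admissible pairs, and $2^n-2$ elements in all. It remains to prove independence.

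The \emph{height} of a nonzero $f\in P_n$ is the largest $k$ such that $\widehat f$ is nonzero on some $k$-subset, and its \emph{top} is the restriction of $\widehat f$ to the $k$-subsets. It suffices to show that our elements of any given height have independent tops.

The commutator in $y_{j,I}$ is nonzero only if $S\setminus I$ is $\{j\}$ or $\{1\}$. So $y_{j,I}$ has height $|I|+1$ and top $\delta_{I\cup\{j\}}-\delta_{I\cup\{1\}}$, where $\delta_S$ is $1$ at $S$ and $0$ elsewhere. Order the $k$-subsets by their largest elements, and in case of a tie put those containing $1$ last. Then $S(j,I)$ is the later of the two sets $I\cup\{j\}$ and $I\cup\{1\}$. The sets $S(j,I)$ are distinct, so these tops are independent. The values of each of them sum to zero.

A left-normed product of basis elements with three or more factors $e_2$ is zero, while $\widehat Q_r(\{r-1,\ldots,n\})=2^{r-2}$. So $Q_r$ has height $n-r+2$, and there is at most one $Q_r$ of each height. The structure constants of $B$ are nonnegative integers, so the values of the top of $Q_r$ have a positive integer sum. Hence this top is not a combination of the preceding ones.
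\end{proof}

\section{The $S_n$-module structure}

Let $\Phi_n$ be the space of $\mathbb F$-valued functions on the subsets of $\{1,\ldots,n\}$, with the action $(\sigma\varphi)(S)=\varphi(\sigma^{-1}S)$. When $S_n$ acts on $P_n$ by permuting variables, $f\mapsto\widehat f$ is an embedding of $S_n$-modules. For $\varphi\in\Phi_n$, put $t_k=\sum_{|S|=k}\varphi(S)$.

\begin{lemma}\label{image}
For $n\ge2$, the image of $P_n$ in $\Phi_n$ is defined by the two equations
\begin{equation}\label{equations}
 t_0-t_2+t_4-\cdots=2^{1-n}t_0,\qquad t_1-t_3+t_5-\cdots=2^{1-n}t_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\widehat f$. The equality $f(e,\ldots,e)=\varepsilon(f)e$ gives $\varepsilon(f)=2^{1-n}t_0$. The equality $f(u,\ldots,u)=\varepsilon(f)u$ reads $\sum_k\mathrm i^kt_kE_k=\varepsilon(f)(e_1+\mathrm ie_2)$, which is \eqref{equations}. The two equations are independent, since only the first involves $t_2$ and only the second involves $t_1$. By Corollary~\ref{dimension}, the image is their whole solution space.
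\end{proof}

We write $S^\lambda$ for the Specht module of a partition $\lambda$. By Young's rule \cite[Section 2.11]{Sagan}, the module of functions on the $k$-subsets of $\{1,\ldots,n\}$ is isomorphic to
\begin{equation}\label{young}
 \bigoplus_{j=0}^{\min(k,n-k)}S^{(n-j,j)}.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.4]{IU}}]
For $n\ge2$,
$$
 P_n(\mathcal V)\cong(n-1)S^{(n)}\oplus\bigoplus_{j=1}^{\lfloor n/2\rfloor}(n-2j+1)S^{(n-j,j)}.
$$
\end{theorem}

\begin{proof}
By \eqref{young}, the module $\Phi_n$ contains $S^{(n-j,j)}$ once for each $k$ with $j\le k\le n-j$, that is, $n-2j+1$ times. The functionals $t_k$ are $S_n$-invariant, so by Lemma~\ref{image} the quotient of $\Phi_n$ by the image of $P_n$ is $2S^{(n)}$. Now apply complete reducibility.
\end{proof}

\section{Products of commutators in proper subvarieties}

Let $z_k=[x_{2k-1},x_{2k}]$ and $Z_s=z_1(z_2(\cdots z_s))$. By multilinearity, an algebra $A$ satisfies $Z_s=0$ exactly when all right-normed products of $s$ elements of $[A,A]$ are zero.

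\begin{prp}\label{consequence}
If $h\in P_n$ and $\widehat h(S)\ne0$, then in $\mathcal V$ the identity $h=0$ implies $Z_s=0$ for $s=2n-|S|$.
\end{prp}

\begin{proof}
In $h$, replace each $x_i$ with $i\in S$ by one of the $z_k$, and each remaining $x_i$ by a product of two of them, using each of $z_1,\ldots,z_s$ once. We claim that the result equals $\widehat h(S)Z_s$ in $F$. By Theorem~\ref{main}, this can be checked on $B$. Both expressions are linear in each $z_k$, and $[B,B]=\mathbb Fe_2$, so we may take every $z_k$ equal to $e_2$. Since $e_2e_2=e_1$, the two values are $\widehat h(S)E_{|S|}$ and $\widehat h(S)E_s$. They coincide because $s\equiv|S|\pmod2$.
\end{proof}

The last theorem contains \cite[Theorem 5.7]{IU}, where the general bound is $2n$.

\begin{theorem}
Every proper subvariety $\mathcal W$ of $\mathcal V$ satisfies $Z_s=0$ for some $s$. If $\mathcal W$ has an identity of degree $n$ that fails in $\mathcal V$, one can take $s\le2n-1$. If this identity is multilinear and generates a copy of $S^{(\lambda_1,\lambda_2)}$ in $P_n$ with $\lambda_2>0$, one can take $s\le2\lambda_1+\lambda_2$.
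\end{theorem}

\begin{proof}
Linearization does not increase the degree, so we may assume that $\mathcal W$ satisfies $h=0$ with $0\ne h\in P_n$. For $n=1$ take $s=1$. For $n\ge2$, the second equation in \eqref{equations} shows that $\widehat h$ cannot be supported on the empty set alone. So Proposition~\ref{consequence} applies with $|S|\ge1$.

By \eqref{young}, the module of functions supported on sets of size less than $\lambda_2$ does not contain $S^{(\lambda_1,\lambda_2)}$. In the last case we can therefore choose $|S|\ge\lambda_2$, and then $s\le2n-\lambda_2=2\lambda_1+\lambda_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert}
A.~A. Albert, \emph{Power-associative rings}, Trans. Amer. Math. Soc. \textbf{64} (1948), 552--593.

\bibitem{Bergman}
G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{Burde}
D. Burde, \emph{Simple left-symmetric algebras with solvable Lie algebra}, Manuscripta Math. \textbf{95} (1998), 397--411.

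\bibitem{Drensky1981}
V. Drensky, \emph{A minimal basis of identities for a second-order matrix algebra over a field of characteristic $0$}, Algebra and Logic \textbf{20} (1981), 188--194.

\bibitem{DrenskyBicom}
V. Drensky, \emph{Varieties of bicommutative algebras}, arXiv:1706.04279.

\bibitem{Dzh}
A.~S. Dzhumadil'daev, \emph{Zinbiel algebras under $q$-commutator}, Fundam. Prikl. Mat. \textbf{11} (2005), no.~3, 57--78.

\bibitem{SKL}
I. Ferreira dos Santos, A.~M. Kuz'min, and A. Lopatin, \emph{Novikov algebras in low dimension: identities, images and codimensions}, arXiv:2502.03184.

\bibitem{GMZ}
A. Giambruno, S. Mishchenko, and M. Zaicev, \emph{Codimension growth of two-dimensional non-associative algebras}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3405--3415.

\bibitem{IU1}
N. Ismailov and U. Umirbaev, \emph{On a variety of right-symmetric algebras}, arXiv:2311.17758.

\bibitem{IU}
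N. Ismailov and U. Umirbaev, \emph{Polynomial identities of the two-dimensional simple right-symmetric algebra}, arXiv:2611.28826.

\bibitem{Razmyslov}
Yu.~P. Razmyslov, \emph{Finite basing of the identities of a matrix algebra of second order over a field of characteristic zero}, Algebra and Logic \textbf{12} (1973), 47--63.

\bibitem{Sagan}
B.~E. Sagan, \emph{The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics 203, Springer, New York, 2001.

\end{thebibliography}

\end{document}
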